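\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newtheorem*{hypothesis}{Combinatorial Clique Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CSP}{\textnormal{\textsc{Csp}}}
\newcommand{\NAND}{\mathbf{NAND}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\Near}{Near}

\title{How Much Does Sparsity Help?\\ A Classification for All Boolean Constraint Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m=O(n^\gamma)$ constraints from a fixed family $\F$ on $n$ Boolean variables, how fast can one find a satisfying assignment with exactly $k$ ones? Fritsch, K\"unnemann, Redzic and Stie{\ss} studied binary families and families whose constraints are never violated by two or fewer ones. They left the general case open. We treat every finite family and every density.
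\begin{itemize}
\item From four integers read off the truth tables of $\F$ we define a piecewise linear function $\beta_\F(\gamma)$. We give a combinatorial algorithm running in time $n^{\beta_\F(\gamma)k+o(k)}$ and a matching reduction from clique detection. This determines the combinatorial exponent under the Combinatorial Clique Hypothesis. Without any hypothesis, it determines the exponent of arbitrary algorithms up to one universal factor, the exponent per vertex of clique detection.
\item Every family can be solved in time $\min\{n,\sqrt m\}^{\omega k/3}+m^{k/3}$, up to a factor $n^{o(k)}$. Bounds of this form were known for independent sets in hypergraphs and for binary families.
\end{itemize}
The main tool is an absorbing lemma for arbitrary closure systems. It shows that divisibility obstructions can be overcome by guessing $o(k)$ variables.
\end{abstract}

\section{Introduction}

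A constraint satisfaction instance with few constraints leaves little room to encode a hard problem, so one expects it to be easier than a dense one. This paper determines how much easier, for the task of finding a solution of prescribed weight.

Fix a finite family $\F$ of Boolean functions. An instance of $\CSP_k^\gamma(\F)$ has $n$ variables and $m=O(n^\gamma)$ constraints, each applying a function of $\F$ to distinct variables. The question is whether some satisfying assignment has exactly $k$ ones. As usual, $k$ is a large constant. With $\F=\{\NAND_2,\dots,\NAND_r\}$ this is $k$-Independent Set in hypergraphs.

Without a bound on $m$, and with repeated variables allowed, Marx~\cite{Marx} identified the fixed-parameter tractable families, and K\"unnemann and Marx~\cite{KM} gave a fine-grained classification. Fritsch, K\"unnemann, Redzic and Stie{\ss}~\cite{FKRS} introduced the density $\gamma$. Let $u$ be the least number of ones that can violate a function of $\F$. They proved that the problem is trivial for $\gamma<u$, and as hard as hyperclique detection for $\gamma\ge u\ge3$. They also classified the binary families, where the typical running time is $m^{\omega k/6}$, and solved $k$-Independent Set in hypergraphs in time $O(n^{\omega k/3}+m^{k/3})$. They posed two problems: to classify the families with $u\le2$, and to extend their independent set algorithm to general families. These families include, for instance, $\NAND_r$ together with an equality, implication or exclusive-or constraint.

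The standard hardness assumptions have changed since then. The hyperclique hypothesis is false~\cite{ALPPW,CIMY,Fischer}. A refutation of the $k$-clique hypothesis has also been announced; we know of it only through a citation in~\cite{JMN}. We therefore state our lower bounds as reductions, which hold whatever the true complexity of clique detection is.

Let $c_\F(\gamma)$ be the infimum of all $c$ such that $\CSP_k^\gamma(\F)$ can be solved in time $O(n^{ck})$ for all large $k$. Define $\alpha_j$ in the same way for $k$-Independent Set, equivalently $k$-Clique, in $j$-uniform hypergraphs.

\subsection{Result I: The Influence of Sparsity for Every Family}

We identify an input of a function $f$ with the set of positions that carry a one. A family is \emph{$0$-valid} if $\emptyset$ satisfies all its functions.

\begin{definition}\label{def:par}
Each minimum below ranges over all $f\in\F$, and $\min\emptyset=\infty$. The sets $Z,P,Q$ are pairwise disjoint sets of positions of $f$.
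\begin{itemize}
\item $u$ is the least size of a violating set.
\item $h$ is the least size of an inclusion-minimal violating set that has at least two elements.
\item A \emph{conflict} is a triple $(Z;P,Q)$ such that $Z$, $Z\cup P$ and $Z\cup Q$ satisfy $f$ and $Z\cup P\cup Q$ violates $f$. Let $p$ be the least value of $\max\{|P|,|Q|\}$ over all conflicts.
\item If $\F$ is not $0$-valid, let $t=1$. Otherwise, $t$ is the least $|P|$ such that $Z$ and $Z\cup P$ satisfy $f$ for some $Z$, while $\{x\}$ violates $f$ for some $x\in P$.
\end{itemize}
Put $w=\max\{p,t\}$. For $\gamma<\max\{1,u\}$ let $\beta_\F(\gamma)=0$. Otherwise, with $1/\infty=0$, let
\[
\beta_\F(\gamma)=\max\Big\{\min\Big\{1,\frac\gamma h\Big\},\ \frac1w\min\Big\{1,\frac\gamma2\Big\}\Big\}.
\]
\end{definition}

\begin{theorem}[Classification]\label{thm:main}
Let $\F$ be any finite family, let $\gamma\ge0$, and write $\beta=\beta_\F(\gamma)$.
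\begin{enumerate}
\item For every $\varepsilon>0$, a deterministic combinatorial algorithm solves $\CSP_k^\gamma(\F)$ in time $O(n^{(\beta+\varepsilon)k+c})$, where $c$ does not depend on $k$.
\item Under the Combinatorial Clique Hypothesis, there is no $c<\beta$ such that combinatorial algorithms solve it in time $O(n^{ck})$ for all large $k$.
\item Unconditionally, $\alpha_2\,\beta\le c_\F(\gamma)\le\beta$.
\end{enumerate}
\end{theorem}

The following table gives some examples, for $r\ge2$ and $\gamma\ge1$.
\begin{center}
\begin{tabular}{l|cccc|l}
$\F$ & $u$ & $h$ & $p$ & $t$ & $\beta_\F(\gamma)$\\ \hline
$\{\NAND_r\}$ & $r$ & $r$ & $1$ & $\infty$ & $0$ if $\gamma<r$, and $1$ otherwise\\
$\{\NAND_r,\mathbf{NOR}\}$ & $1$ & $r$ & $1$ & $\infty$ & $\min\{1,\gamma/r\}$\\
$\{\NAND_r,\mathbf{IMPL}\}$ & $1$ & $r$ & $1$ & $1$ & $\min\{1,\gamma/2\}$\\
$\{\NAND_r,\mathbf{OR}\}$ & $0$ & $r$ & $1$ & $1$ & $\min\{1,\gamma/2\}$\\
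$\{\NAND_r,\mathbf{EQ}\}$ & $1$ & $r$ & $1$ & $2$ & $\max\{\min\{1,\gamma/r\},\min\{1/2,\gamma/4\}\}$
\end{tabular}
\end{center}
The last row has a shape that does not occur for binary families. For $r=6$ the exponent rises until $\gamma=2$, stays at $1/2$ until $\gamma=3$, and then rises again. The model of~\cite{KM}, with repeated variables, is covered by closing $\F$ under identification of variables.

The complexity can even depend on the parity of $k$. Take $\{\NAND_6,\mathbf{EQ}\}$ and $\gamma=2$. For odd $k$, our reduction gives the combinatorial lower bound $n^{k/2-O(1)}$. For even $k$, time $n^{k/3+O(1)}$ suffices. To see this, consider the components formed by the equalities. If there are more than $Cn^{1/3}$ of size one or more than $Cn^{2/3}$ of size two, for a large constant $C$, then a random choice among them is a solution with positive probability. Otherwise there are $O(n^{j/3})$ components of each size $j$, and we try all combinations.

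\subsection{Result II: Fast Clique Counting Applies to Every Family}

Fix $a\ge2/3$ such that, for every $\varepsilon>0$, the $q$-cliques of an $N$-vertex graph can be counted in time $O(N^{(a+\varepsilon)q+c})$ with $c$ independent of $q$. One may take $a=\omega/3$~\cite{NP}, which is at most $3/4$~\cite{OpenAI}. A \emph{ternary conflict} of $f$ consists of a set $Z$ and three further positions $x,y,z$ such that $Z\cup\{x,y,z\}$ violates $f$, while $Z\cup T$ satisfies $f$ for all $T\subsetneq\{x,y,z\}$.

\begin{theorem}[Bounds via Clique Counting]\label{thm:fast}
Let $\gamma\ge\max\{1,u\}$ and $b=\min\{1,\gamma/2\}$. Let $b'=\min\{1,\gamma/3\}$ if some function of $\F$ has a ternary conflict, and $b'=0$ otherwise. Then
\[
c_\F(\gamma)\le\max\{a\,b,\ b'\}.
\]
If $h=2$ or $w=1$, and in particular if $u=2$, then also $c_\F(\gamma)\ge\max\{\alpha_2\,b,\ \alpha_3\,b'\}$.
\end{theorem}

With $a=\omega/3$, the upper bound extends the running times $n^{\omega k/3}+m^{k/3}$ and $m^{\omega k/6}$ of~\cite{FKRS} to all families, at the price of a factor $n^{o(k)}$. Under the hypotheses of that paper, $\alpha_2=\omega/3$ and $\alpha_3=1$, so the two bounds would coincide. What gap remains comes from the ratios $\alpha_2/a$ and $\alpha_3$, which concern dense problems only.

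We do not determine $c_\F(\gamma)$ exactly for arbitrary algorithms. In general, Theorem~\ref{thm:main} leaves the factor $\alpha_2$, and its lower bound would be void if $\alpha_2=0$.

\subsection{Detailed Results and Technical Overview}

\paragraph*{Short lists.}
Our algorithm assembles a solution from small pieces. Suppose that $Z$ is a satisfying set and that there are many ways of adding $j$ variables to it. If there are far more than $\sqrt m$ ways, then a random selection of them shares no constraint. We can then add as many pieces as we like and reach weight $k$, \emph{provided that $j$ divides $k-|Z|$}. So either the answer is yes, or the next piece comes from a short list. Pieces with fewer than $w$ variables are subject to further restrictions, and these account for the first term of $\beta_\F$.

\paragraph*{Absorbing the residues.}
The divisibility condition is the main obstacle. When it fails, the list can have length $n$, and our lower bounds exploit this. K\"unnemann and Marx~\cite{KM} handle a related problem for implication graphs by a Frobenius-type argument. For general families, several variables together may force another one, so a union of satisfying sets need not be satisfying. We prove a lemma that holds for every intersection-closed set system (Lemma~\ref{lem:absorb}). After $o(k)$ elements of the solution have been guessed, all others can be reached by steps that are either large or satisfy the divisibility condition. The proof removes parts from a random sample, because removals can be combined freely even where additions cannot.

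\paragraph*{Hardness.}
The two terms of $\beta_\F$ correspond to two embeddings. The first uses single variables as vertices and constraints of arity $h$ as hyperedges. The second uses blocks of $w$ variables as vertices and forces some auxiliary variables to be one, if necessary by a divisibility argument. These constants turn any conflict into a binary one.

\paragraph*{Earlier ideas.}
Bounded branching to satisfying supersets, and the use of many disjoint partial solutions, go back to Marx~\cite{Marx}. The following ideas are from~\cite{FKRS}: hiding a dense instance among variables forced to zero, the Tur\'an-type argument, and, in Section~\ref{sec:fast}, the decomposition into stars and the inclusion--exclusion over ordered hyperedges.

\section{Preliminaries}

Let $r\ge2$ bound the arities in $\F$. We assume that no function of $\F$ is constant, since such constraints are handled trivially. Hidden constants may depend on $\F$, $k$ and $\varepsilon$. We write $Z+x$ for $Z\cup\{x\}$, and $b=\min\{1,\gamma/2\}$ throughout.

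A set of variables is \emph{feasible} if setting exactly these variables to one satisfies all constraints. A \emph{solution} is a feasible set of size $k$. The \emph{trace} of a set on a constraint is the set of positions occupied by its variables.

\begin{lemma}[Branching~\cite{Marx}]\label{lem:branch}
For a set $T$ of variables, one can compute in time $O(n+m)$ a list $\cM(T)$ of at most $r^k$ feasible supersets of $T$, each of size at most $k$, such that every feasible superset of $T$ of size at most $k$ contains a member of $\cM(T)$.
\end{lemma}
\begin{proof}
If the current set violates a constraint, every feasible superset contains a further variable of that constraint. Branch on this variable, and discard sets of size above $k$.
\end{proof}

We also use the sunflower lemma~\cite{ER}. Among more than $\lambda!\,(s-1)^\lambda$ distinct sets of size at most $\lambda$, there are $s$ whose pairwise intersections are all the same set, called the \emph{core}.

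\subsection{Hardness Assumptions}

Only Part~2 of Theorem~\ref{thm:main} uses a hypothesis; see~\cite{BG} for a recent application of it. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar algebraic methods. Our reductions use nothing of this kind.

\begin{hypothesis}
For all $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $k$-clique in an $N$-vertex graph in time $O(N^{k-\varepsilon})$.
\end{hypothesis}

We have $\alpha_j\ge\alpha_2$ for $j\ge2$. Indeed, for $k\ge j$, a graph has the same independent $k$-sets as the $j$-uniform hypergraph formed by the $j$-sets that contain an edge.

\section{A Combinatorial Algorithm for All Families}\label{sec:algo}

This section proves Part~1 of Theorem~\ref{thm:main}. Until Section~\ref{sec:together} we assume $\gamma\ge1$, and $\beta$ denotes the maximum displayed in Definition~\ref{def:par}.

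\subsection{Closed Subsets of a Solution}

For the analysis, fix a solution $S$. For each $T\subseteq S$ with $|T|\le r$, fix a set $\mu(T)\in\cM(T)$ with $\mu(T)\subseteq S$. Call $X\subseteq S$ \emph{closed} if $\mu(T)\subseteq X$ for all $T\subseteq X$ with $|T|\le r$. The set $S$ is closed, and so is every intersection of closed sets. Hence each $X\subseteq S$ has a smallest closed superset $\cl(X)$.

An \emph{atom} over a closed set $Z$ is an inclusion-minimal nonempty set $P\subseteq S\setminus Z$ such that $Z\cup P$ is closed. Then $\cl(Z+x)=Z\cup P$ for every $x\in P$.

\begin{lemma}\label{lem:closed}
Closed sets are feasible. Moreover, for every set $A$ of at most $k$ variables, one can compute in time $O(n+m)$ a set $\Near(A)$ of $O(1)$ variables, not depending on $S$, such that $\cl(A)\subseteq\Near(A)$ whenever $A\subseteq S$.
\end{lemma}
\begin{proof}
Let $X$ be closed, and let $T$ consist of the variables of $X$ in some constraint. Since $T\subseteq\mu(T)\subseteq X$, the set $X$ has the same trace on this constraint as the feasible set $\mu(T)$.

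To obtain $\Near(A)$, start from $A$ and repeat $k$ times: add the variables of all members of $\cM(T)$, for all subsets $T$ of the current set with $|T|\le r$. The closure is reached within $k$ rounds of adding the sets $\mu(T)$, so it is contained in the result.
\end{proof}

For a feasible set $Z$ with $|Z|+j\le k$, let $\cP(Z,j)$ be the list of all $j$-sets $P$ disjoint from $Z$ such that
\[
Z\cup P\text{ is feasible}\qquad\text{and}\qquad P\subseteq\Near(Z+x)\text{ for all }x\in P.
\]
If $Z$ is closed, this list contains every atom of size $j$ over $Z$. Each variable lies in $O(1)$ of its members. So the list has length $O(n)$ and can be computed in time $O(n(n+m))$.

\subsection{Long Lists Yield Solutions}

In the next three lemmas, $C$ denotes a sufficiently large computable constant.

\begin{lemma}[Packing]\label{lem:pack}
Let $Z$ be feasible with $|Z|<k$, and let $j$ divide $k-|Z|$. A solution exists if $|\cP(Z,j)|>Cn^b$, or if $j<p$ and $|\cP(Z,j)|>C$.
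\end{lemma}
\begin{proof}
Greedily select $\nu=\Omega(|\cP(Z,j)|)$ pairwise disjoint members. We need $q=(k-|Z|)/j$ of them whose union with $Z$ is feasible.

The list has length $O(n)$, so the first condition can only hold if $b=\gamma/2$. Choose $q$ of the $\nu$ members at random. Each constraint meets at most $r$ of the $\nu$ members. Hence the probability that some constraint meets two chosen members is at most $mr^2(q/\nu)^2<1$. If this does not happen, every constraint sees the trace of $Z$ or of $Z\cup P$ for a single member $P$, and it is satisfied.

Under the second condition, take any $q$ members. Suppose that their union with $Z$ is infeasible, and take a minimal subfamily with this property. It has two distinct members $P$ and $Q$. Let $Z'$ be the union of $Z$ and its other members. The traces of $Z'$, $P$ and $Q$ on a violated constraint form a conflict. Thus $p\le j$, a contradiction.
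\end{proof}

Call a variable $x$ \emph{free} if $\{x\}$ is feasible.

\begin{lemma}\label{lem:free}
If $\F$ is $0$-valid and there are more than $Cn^{\gamma/h}$ free variables, then a solution exists.
\end{lemma}
\begin{proof}
Let $T$ be a minimal infeasible set of free variables, so $|T|\ge2$. By minimality, $T$ lies inside a constraint that it violates, and its trace is a minimal violating set. Hence $|T|\ge h$, and there are at most $2^rm$ such sets. If $h=\infty$, there are none. Otherwise, a random $k$-subset of the $\nu$ free variables contains one with probability at most $2^rm(k/\nu)^h<1$.
\end{proof}

\begin{lemma}[Short Lists]\label{lem:short}
Let $Z$ be feasible with $|Z|<k$, and let $j$ divide $k-|Z|$. If $|\cP(Z,j)|>Cn^{\beta j}$, then a solution exists.
\end{lemma}
\begin{proof}
If $j<p$, this is the second case of Lemma~\ref{lem:pack}. If $j\ge w$, then $\beta j\ge b$, and it is the first case.

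It remains to consider $p\le j<t$. Here $t\ge2$, so $\F$ is $0$-valid. Let $x\in P\in\cP(Z,j)$. If $\{x\}$ violated a constraint, the traces of $Z$ and $P$ on that constraint would show $t\le j$. So all variables of all members are free, and there are $\Omega(|\cP(Z,j)|)$ free variables. Since $\beta j\ge\min\{1,\gamma/h\}$ and there are only $n$ variables, Lemma~\ref{lem:free} applies.
\end{proof}

\subsection{The Absorbing Lemma}

In this subsection, $S$ is any set of $k$ elements. The \emph{closed} sets form any family of subsets that contains $S$ and is closed under intersection. Closures and atoms are defined as before.

Fix an integer $L\ge2$. Call $N\subseteq S$ \emph{saturated} if it is closed and, for every closed $Z\subseteq N$, it contains each atom $P$ over $Z$ for which
\[
|P|>L\qquad\text{or}\qquad |P|\text{ divides }k-|Z|.
\]
The set $S$ is saturated, and so is every intersection of saturated sets. Let $\sat(X)$ be the smallest saturated superset of $X$.

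\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
There is a computable constant $Q$, depending only on $L$, such that $\sat(X)=S$ for some $X\subseteq S$ with $|X|\le k/L+Q$.
\end{lemma}

For a closed set $N$, call $x,y\in S\setminus N$ equivalent if $\cl(N+x)=\cl(N+y)$. The equivalence classes are the \emph{$N$-classes}, and $\Pi(N)$ is their number. If $N'\supseteq N$ is closed, then each $N$-class lies inside $N'$ or is disjoint from it, and each $N'$-class is a union of $N$-classes.

\begin{claim}
There is $Q=Q(L)$ such that, for every saturated $N$ with $\Pi(N)>Q$, some $X\subseteq S$ satisfies $\Pi(\sat(N\cup X))<\Pi(N)-L|X|$.
\end{claim}

The claim implies the lemma. Starting from $\sat(\emptyset)$, apply it for as long as possible. Since $\Pi\le k$, this uses at most $k/L$ elements. Then add one element from each of the at most $Q$ remaining classes.

\begin{proof}[Proof of the claim]
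Put
\[
M=L!,\qquad \lambda=24LM,\qquad q_i=(24LM^2)^i\big(2\,\lambda!\,(M+1)^\lambda+2\big),\qquad Q=Mq_M.
\]
Suppose that the claim fails for $N$. From now on, ``class'' means $N$-class. For a set $\mathcal X$ of classes, let $\sigma(\mathcal X)$ be the saturation of $N\cup\bigcup\mathcal X$. One representative per class gives the same saturation, so $\Pi(\sigma(\mathcal X))\ge\Pi(N)-L|\mathcal X|$.

Say that $\mathcal X$ \emph{disturbs} a class if that class is not a $\sigma(\mathcal X)$-class. Such a class either lies in $\sigma(\mathcal X)$ or has merged with others. Each disturbed class accounts for a drop of at least $1/2$ in $\Pi$. Therefore
\begin{equation}\label{eq:disturb}
\mathcal X\text{ disturbs at most }2L|\mathcal X|\text{ classes.}
\end{equation}

\emph{Step 1: Rare and frequent residues.}
The \emph{residue} of a class is its size modulo $M$. Count the classes of each of the $M$ residues. One of the $M+1$ intervals $(q_i,q_{i+1}]$, $0\le i\le M$, contains none of these counts. Let $J=q_i$ for such an $i$. Each residue is then either \emph{rare}, with at most $J$ classes, or \emph{frequent}, with more than $24LM^2J$ classes. A frequent residue exists because $\Pi(N)>Q$.

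Let $\mathcal X_0$ be the set of classes with a rare residue, so $|\mathcal X_0|\le MJ$. Let $H\le\mathbb Z_M$ be the subgroup generated by the frequent residues.

\emph{Step 2: A sunflower of removable sets.}
Let $\tau_1,\dots,\tau_{2J}$ be independent random sets, each consisting of one uniformly random class of every frequent residue. Put $Y_s=\sigma(\mathcal X_0\cup\tau_1\cup\dots\cup\tau_s)$. At most $3MJ$ classes are used, so by~\eqref{eq:disturb} the set $Y_{2J}$ contains at most $6LMJ$ classes. Hence there is an $s$ with $J<s\le2J$ for which $Y_s\setminus Y_{s-1}$ contains at most $6LM$ classes in expectation. Let $Y=Y_s$, and for $i\le s$ define
\[
\mathcal X_i=\mathcal X_0\cup\bigcup_{j\le s,\ j\ne i}\tau_j,\qquad B_i=\sigma(\mathcal X_i),\qquad R_i=Y\setminus B_i .
\]

Call $i$ \emph{good} if $R_i$ consists of at most $\lambda$ classes and $\mathcal X_i$ disturbs no class of $\tau_i$. By symmetry and Markov's inequality, the first condition fails with probability at most $1/4$. By~\eqref{eq:disturb} and independence, the second fails with probability at most $M\cdot6LMJ/(24LM^2J)=1/4$. Fix an outcome with at least $s/2>\lambda!\,(M+1)^\lambda$ good indices.

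For good $i$, the classes of $\tau_i$ lie in $R_i$ and in no other $R_j$. In particular these sets $R_i$ are distinct. Apply the sunflower lemma to them, viewed as sets of classes. After renumbering, the indices $1,\dots,M+2$ are good, and any two of $R_1,\dots,R_{M+2}$ intersect in the same set $K\subseteq S$. The classes of $\tau_i$ lie in $R_i\setminus K$.

\emph{Step 3: Every residue in $H$ can be removed.}
For $T\subseteq S$ write $\rho(T)=|T\setminus K|\bmod M$. For $i\le M$ let
\[
A_i=\{\rho(R): R\subseteq R_i\text{ and }Y\setminus R\text{ is closed}\}.
\]
This set contains $0$ and $\rho(R_i)$. We show that the group $G_i$ generated by $A_i$ contains $H$.

For $x\in R_i$, let $D(x)=\cl(B_i+x)\setminus B_i\subseteq R_i$. The set $Y\setminus(R_i\setminus D(x))=\cl(B_i+x)$ is closed, so
\[
\rho(D(x))=\rho(R_i)-\rho(R_i\setminus D(x))\in G_i.
\]
Now $D(x)$ is the disjoint union of the $B_i$-class of $x$ and of $B_i$-classes of elements $y$ with $D(y)\subsetneq D(x)$. By induction on $|D(x)|$, every $B_i$-class inside $R_i$ has its $\rho$-value in $G_i$. The classes of $\tau_i$ are such $B_i$-classes, and they avoid $K$. So every frequent residue lies in $G_i$.

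Consider the increasing sumsets $\Sigma_j=A_1+\dots+A_j$, with $\Sigma_0=\{0\}$. If $\Sigma_j=\Sigma_{j-1}$, then this set is invariant under translation by $A_j$, and hence by $G_j\supseteq H$. The sumsets cannot grow $M$ times inside $\mathbb Z_M$. Therefore $H\subseteq\Sigma_M$.

\emph{Step 4: A contradiction to saturation.}
The closed set $Y'=B_{M+1}\cap B_{M+2}$ contains $N$ and all classes of $\mathcal X_0$. So $S\setminus Y'$ is a union of classes with frequent residues, and $|Y'|-k$ lies in $H$ modulo $M$. By Step~3, there are sets $R'_i\subseteq R_i$ for $i\le M$ such that each $Y\setminus R'_i$ is closed and $\sum_i\rho(R'_i)\equiv|Y'|-k\pmod M$. Define the closed sets
\[
Z=Y'\cap\bigcap_{i\le M}(Y\setminus R'_i),\qquad Z^+=B_{M+2}\cap\bigcap_{i\le M}(Y\setminus R'_i).
\]
The sets $R'_i\cap Y'=R'_i\setminus K$ are pairwise disjoint, so $M$ divides $k-|Z|$. Moreover, $Z^+\setminus Z=R_{M+1}\setminus K$ is nonempty. Thus there is an atom $P\subseteq R_{M+1}$ over $Z$.

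Either $|P|>L$, or $|P|$ divides $M$ and hence $k-|Z|$. Since $Z\subseteq B_{M+1}$ and $B_{M+1}$ is saturated, we get $P\subseteq B_{M+1}$. But $R_{M+1}$ is disjoint from $B_{M+1}$, a contradiction.
\end{proof}

\subsection{The Algorithm}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
The range $\gamma<\max\{1,u\}$ is known~\cite{FKRS}; here is the short argument, for large $n$. If $\gamma<1$, at least $2k$ variables occur in no constraint, so a solution exists if and only if $\cM(\emptyset)$ is nonempty. If $1\le\gamma<u$, then $h=u$ and all variables are free, so Lemma~\ref{lem:free} gives a solution.

Otherwise, choose $L\ge\max\{2,2/\varepsilon\}$ and take $Q$ from Lemma~\ref{lem:absorb}. The algorithm explores a search tree whose nodes are sets $N$ of at most $k$ variables, starting from $\emptyset$. It accepts if it meets a solution. Each move enlarges $N$ in one of three ways.
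\begin{enumerate}
\item[(a)] Add a subset of $\Near(N)$.
\item[(b)] Add an arbitrary variable. At most $2k/L+Q$ such moves are allowed on a branch.
\item[(c)] Choose a feasible $Z\subseteq N$ and a divisor $j$ of $k-|Z|$ with $|N|+j\le k$. If $|\cP(Z,j)|>Cn^{\beta j}$, accept. Otherwise add a member of $\cP(Z,j)$ that is disjoint from $N$.
\end{enumerate}
The tree has depth at most $k$. A move of type~(a) has $O(1)$ options, one of type~(b) has at most $n$, and one of type~(c) that adds $j$ variables has $O(n^{\beta j})$. So there are $O(n^{\beta k+2k/L+Q})$ nodes, each taking time $O(n(n+m))$. By Lemma~\ref{lem:short}, the algorithm accepts only yes-instances.

Conversely, let $S$ be a solution, and apply Lemma~\ref{lem:absorb} to its closed sets. Add the resulting set $X$ by moves of type~(b). As long as $X\subseteq N\subsetneq S$, the set $N$ is not saturated.

If $N$ is not closed, a move of type~(a) replaces it by $\cl(N)$. If $N$ is closed, there is a closed $Z\subseteq N$ and an atom $P\not\subseteq N$ over $Z$ such that $|P|>L$ or $|P|$ divides $k-|Z|$. Every element of $P$ generates $P$ over $Z$, so $P\cap N=\emptyset$. If $|P|>L$, add one element of $P$ by~(b) and take the closure by~(a). This happens at most $k/L$ times. Otherwise, a move of type~(c) accepts or adds $P$. So the algorithm accepts, at the latest on reaching $S$.
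\end{proof}

\section{An Algorithm via Clique Counting}\label{sec:fast}

We prove the upper bound of Theorem~\ref{thm:fast} in two lemmas. As before, $S$ is a fixed solution. To \emph{guess} an object means to try all possibilities for it.

\begin{lemma}\label{lem:fast}
For every $\F$ and $\gamma\ge1$, we have $c_\F(\gamma)\le\max\{ab,\gamma/3\}$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and an integer $\ell\ge2$.

\emph{Step 1: Cheap guesses.}
Start with $Z=\cl(\emptyset)$, and write $D(x)=\cl(Z+x)\setminus Z$. Apply the following rules for as long as possible.
\begin{itemize}
\item If a constraint contains three variables of $S\setminus Z$, guess them, add them to $Z$, and take the closure.
\item If $|D(x)|\ge3$ for some $x\in S\setminus Z$, guess $x$ and add $D(x)$ to $Z$.
\end{itemize}
By Lemma~\ref{lem:closed}, each application has $O(n^\gamma)$ options. It adds at least three variables. So there are $O(n^{\gamma z/3})$ candidates for the final set $Z$ of size $z$.

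Call a set \emph{scattered} if no constraint contains three of its variables. At the end, $S\setminus Z$ is scattered, and all sets $D(x)$ have size at most two.

We claim that $Z\cup U$ is feasible whenever $U$ is a union of sets $D(x)$. A constraint that contains two variables of $U$ sees the trace of $S$. One that contains exactly one, say $y$, sees the trace of $Z\cup D(y)$, because $D(y)\subseteq U$. Every other constraint sees the trace of $Z$.

\emph{Step 2: Units.}
The set $S\setminus Z$ splits into pairs $\{x,y\}$ with $D(x)=D(y)$, and stars. A star has a centre $c$ with $D(c)=\{c\}$ and zero or more leaves $x$ with $D(x)=\{x,c\}$. Guess the at most $k/\ell$ centres of stars with more than $\ell$ variables. Adding them to $Z$ gives a feasible set $Z'$. Regard their leaves as stars with one variable.

Independently of $S$, define two kinds of \emph{units}, both disjoint from $Z'$.
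\begin{itemize}
\item A \emph{star} consists of a centre $c$ with $Z'+c$ feasible, and leaves $x$ with $Z'+c+x$ feasible.
\item A \emph{pair} is a set $\{x,y\}$ with $Z'+x+y$ feasible, but $Z'+x$ and $Z'+y$ infeasible.
\end{itemize}
By Step~1, $S\setminus Z'$ is partitioned into units of size at most $\ell$, and the union of $Z'$ with any of these units is feasible. (A two-element part that is not a pair in this sense is a star.) Guess the kinds and sizes of these units. This gives a pattern with $k'=k-|Z'|$ positions.

A \emph{configuration} fills the positions with distinct variables, forming units according to the pattern, such that $Z'$ together with any one or two units is feasible. If a configuration is scattered, every constraint meets at most two of its units, so its union with $Z'$ is a solution. For the right guesses, $S\setminus Z'$ gives a scattered configuration. It thus suffices to count scattered configurations.

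We may assume that each feasible set $Y$ of the form $Z'$ or $Z'+c$ with $|Y|<k$ has $O(n^b)$ feasible extensions by one variable. Otherwise we accept, by Lemma~\ref{lem:pack} with $j=1$. In a pair, either variable leaves at most $r$ choices for the other, and there are $O(n)=O(n^{2b})$ pairs in total. Hence, if some positions of a unit are already filled and $j$ are open, there are $O(n^{bj})$ ways to complete it.

\emph{Step 3: Inclusion--exclusion.}
Order the $O(m)$ triples of variables that lie in a common constraint. Call such a triple $e$ \emph{leading} in a configuration $U$ if $e\subseteq U$ and no earlier triple $e'\subseteq U$ meets $e$. Leading triples are pairwise disjoint, and $U$ has one if and only if it is not scattered. So the number of scattered configurations equals
\[
\sum_{\mathcal E}(-1)^{|\mathcal E|}\cdot\#\{U:\text{all triples of }\mathcal E\text{ are leading in }U\},
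\]
where $\mathcal E$ ranges over the sets of at most $k'/3$ pairwise disjoint triples.

Fix $\mathcal E$ with $|\mathcal E|=i$, and fix the positions of its $3i$ variables. There are $O(m^i)$ choices. For an earlier triple $e'$ meeting $e\in\mathcal E$, the set $e'\setminus e$ has at most two variables. So forbidding $e'$ is a collection of conditions on at most two positions each. Every requirement on $U$ now involves at most two units.

Group the units greedily so that each group has at most $\ell^2$ open positions, and all groups but one have at least $\ell^2-\ell$. There are $q\le(k'-3i)/(\ell^2-\ell)+1$ groups. Form a $q$-partite graph whose vertices are the valid fillings of the groups and whose edges join compatible fillings. It has $O(n^{b\ell^2})$ vertices, and its $q$-cliques are the configurations to be counted.

The exponent of the total running time is at most the maximum over $z$ and $i$ of
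\[
\frac{\gamma z}{3}+\frac k\ell+\gamma i+(a+\varepsilon)\,b\,\frac{\ell}{\ell-1}\,(k-z-3i)+c,
\]
where $z+3i\le k$ and $c$ does not depend on $k$. Letting $\varepsilon\to0$ and $\ell\to\infty$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:noternary}
If no function of $\F$ has a ternary conflict, then $c_\F(\gamma)\le a$ for all $\gamma$.
\end{lemma}
\begin{proof}
Start with $Z=\cl(\emptyset)$. As long as some $T\subseteq S\setminus Z$ with $|T|\le2$ makes $Z\cup T$ non-closed, guess $T$ and replace $Z$ by $\cl(Z\cup T)$. This adds at least $|T|+1$ variables, so there are $O(n^{2z/3})$ candidates for the final set $Z$ of size $z$.

Form the graph whose vertices are the $x\notin Z$ with $Z+x$ feasible, and whose edges are the $xy$ with $Z+x+y$ feasible. Then $S\setminus Z$ is a clique. Conversely, let $U$ be any clique. If $Z\cup U$ were infeasible, take a minimal $T\subseteq U$ with $Z\cup T$ infeasible. Then $|T|\ge3$, and any three variables of $T$ give a ternary conflict of a violated constraint. So it suffices to detect a $(k-z)$-clique. As $a\ge2/3$, the bound follows.
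\end{proof}

If $\F$ has a ternary conflict, Lemma~\ref{lem:fast} and exhaustive search give the upper bound of Theorem~\ref{thm:fast}. If it has none, use Lemma~\ref{lem:noternary} for $\gamma\ge2$. For $\gamma\le2$ use Lemma~\ref{lem:fast}, noting that $\gamma/3\le ab$ in this range.

\section{Hardness}

Throughout this section, $\gamma\ge\max\{1,u\}$ and $k$ is large. All reductions run in time linear in the size of their output, up to a polynomial factor whose degree does not depend on $k$.

\subsection{Embeddings}

Each instance contains a \emph{pool} $D$ of $(k+2)r$ variables, and a set $W$ of padding variables that brings the total to $n$. Both are zero in the intended solutions.

Suppose that some positions of a function $f$ are assigned distinct variables. To \emph{impose} $f$ on them, add $k+1$ constraints that fill the other positions with pairwise disjoint tuples of further pool variables. An assignment of weight $k$ sets one of these tuples entirely to zero. This gives the following.

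\begin{observation}\label{obs:zeros}
In every solution, an imposed function is satisfied when its unassigned positions are read as zeros. Conversely, if this holds and the pool is zero, all $k+1$ constraints are satisfied.
\end{observation}

\begin{lemma}[Embedding with Single Variables]\label{lem:single}
Let $\F$ be $0$-valid with $h<\infty$.
\begin{enumerate}
\item $k$-Independent Set in $h$-uniform hypergraphs with $N$ vertices reduces to $\CSP_k^\gamma(\F)$ with $N=\Theta(n^{\min\{1,\gamma/h\}})$.
\item If $h=2$ and $\F$ has a ternary conflict, then $(k-r)$-Independent Set in $3$-uniform hypergraphs reduces to it with $N=\Theta(n^{\min\{1,\gamma/3\}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Imposing a function on the positions of a minimal violating set of size $h$ expresses $\NAND_h$. We first force $D\cup W$ to be zero. If $u=1$, impose a violating singleton on each of these variables. If $u\ge2$, then $h=u\le\gamma$, and we impose $\NAND_h$ on every $h$-set that meets $D\cup W$. Either way we use $O(n^\gamma)$ constraints, and they hold whenever $D\cup W$ is zero.

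For Part~1, take one variable per vertex and impose $\NAND_h$ on each hyperedge.

For Part~2, take $k-r$ copies of the vertex set and a set $I$ of $r$ further variables. Impose $\NAND_2$ on any two variables from the same copy, and on any two that represent the same vertex. A solution must then contain $I$ and one variable from each copy. For any three variables that represent a hyperedge, impose the ternary conflict on them, filling its set $Z$ from $I$. This adds $O(N^3)$ constraints, and the solutions correspond to independent sets of size $k-r$.
\end{proof}

The second embedding needs blocks of variables that take a common value.

\begin{lemma}[Rigid Blocks]\label{lem:rigid}
Let $2\le w<\infty$. There are $f\in\F$, disjoint sets $Z$ and $P$ with $2\le|P|\le w$, and a position $x\in P$ such that $Z$ and $Z\cup P$ satisfy $f$, while $Z\cup T$ violates $f$ whenever $x\in T\subsetneq P$.
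\end{lemma}
\begin{proof}
It suffices to find $f,Z,P,x$ with $|P|\le w$ such that $Z$ and $Z\cup P$ satisfy $f$ and $Z+x$ violates it. A choice with smallest $|P|$ then has the stated property.

Suppose that there is none. If $Z$ and $Z\cup P$ satisfy $f$ and $|P|\le w$, then so does $Z+x$ for every $x\in P$. If $t\ge2$, apply this to sets attaining $t$. It gives $t=1$, a contradiction.

Otherwise $p=w\ge2$. Take a conflict $(Z;P,Q)$ attaining $p$, and a minimal $A\subseteq P\cup Q$ such that $Z\cup A$ is violating. By the above, $A$ has two distinct elements $x$ and $y$. Then $(Z\cup(A\setminus\{x,y\});\{x\},\{y\})$ is a conflict. This gives $p=1$, again a contradiction.
\end{proof}

\begin{lemma}[Embedding with Blocks]\label{lem:blocks}
Let $w<\infty$. If $w\ge2$, assume that $w$ does not divide $k$. There is a $k_0\ge(k-r^2-w)/w$ such that $k_0$-Independent Set in graphs with $N$ vertices reduces to $\CSP_k^\gamma(\F)$ with $N=\Theta(n^b)$. If $w=1$ and $\F$ has a ternary conflict, the same holds for $3$-uniform hypergraphs with $N=\Theta(n^{\min\{1,\gamma/3\}})$.
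\end{lemma}
\begin{proof}
Give each vertex a block of $w$ variables. Add a set $I$ of variables with $r^2\le|I|<r^2+w$ and $|I|\equiv k\pmod w$, and put $k_0=(k-|I|)/w$. An \emph{intended} solution consists of $I$ and the blocks of $k_0$ independent vertices. All constraints below are satisfied by the intended solutions.

\emph{Step 1: Fewer than $r$ variables of $I$ are zero.}
Suppose first that some $f\in\F$ is violated by $\emptyset$. Take a minimal satisfying set of $f$, and impose $f$ on these positions for all tuples of distinct variables from $I$. Then all of $I$ is one.

Now let $\F$ be $0$-valid, and let $f,Z,P,x$ attain $t$. Since $\emptyset$ satisfies $f$, the minimality of $t$ shows that
\begin{equation}\label{eq:min}
\text{every }T\text{ with }x\in T\subsetneq P\text{ violates }f.
\end{equation}
Add the following constraints.
\begin{enumerate}
\item[(i)] Impose the violating singleton $\{x\}$ on each variable of $D\cup W$.
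\item[(ii)] Impose $f$ on $Z\cup P$ in all ways that fill $Z$ from $I$ and $P$ from a single block.
\item[(iii)] If $P$ satisfies $f$, impose $f$ on $P$ in all ways that fill it from $I$.
\end{enumerate}
Consider a solution in which at least $r$ variables of $I$ are zero. By~(i), $D\cup W$ is zero. Some constraints of~(ii) have only zeros on $Z$, so every filling of $P$ from one block gives a satisfying subset of $P$. If a block contains a one, place it at $x$ and apply~\eqref{eq:min}. There are two cases.

If $P$ violates $f$, all blocks must be zero. The weight is then at most $|I|<k$, which is impossible.

If $P$ satisfies $f$, then $w\ge t\ge2$, and every block is all zero or all one. By~(iii) the same holds for $I$, so $I$ is zero. The weight is then divisible by $w$, which is again impossible.

\emph{Step 2: Using the ones.}
Fix $r$ disjoint $r$-tuples in $I$. By Step~1, one of them is all one in every solution. We can therefore set any positions of an imposed function to one, by imposing it once with each of these tuples. We use this three times.

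First, a conflict contains a satisfying set that becomes violating when one position is added. Set the former to one and put any variable of $D\cup W$ at that position. This forces $D\cup W$ to be zero.

Second, if $w\ge2$, take $f,Z,P,x$ from Lemma~\ref{lem:rigid}. Set $Z$ to one and fill $P$ from a single block in all ways. Then each block is all zero or all one.

Third, take a conflict $(Z;P,Q)$ attaining $p\le w$. For each edge, set $Z$ to one and fill $P$ and $Q$ from the blocks of its two endpoints. For $3$-uniform hypergraphs, use the ternary conflict on each hyperedge instead.

Every solution now contains at least $k_0$ complete blocks, and their vertices are independent. The number of constraints is $O(n+N^2)$ for graphs and $O(n+N^3)$ for hypergraphs. In both cases this is $O(n^\gamma)$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts 2 and 3]
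There is nothing to prove if $\beta=0$. Suppose that $\CSP_k^\gamma(\F)$ can be solved in time $O(n^{ck})$ for all large $k$.

If $w<\infty$, use Lemma~\ref{lem:blocks} with $k\equiv1\pmod w$. This covers all large $k_0$, and it solves $k_0$-Independent Set in graphs in time $N^{(cw/b)k_0+O(1)}$. Hence $c\ge\alpha_2b/w$.

If $\F$ is $0$-valid and $h<\infty$, Lemma~\ref{lem:single} gives $c\ge\alpha_h\min\{1,\gamma/h\}\ge\alpha_2\min\{1,\gamma/h\}$. If $\F$ is not $0$-valid and $h<\infty$, then $t=p=1$, and the term $b/w$ already dominates $\min\{1,\gamma/h\}$.

Together, these bounds give $c\ge\alpha_2\beta$. With Part~1 this proves Part~3. All reductions are combinatorial, so a combinatorial algorithm with $c<\beta$ would refute the Combinatorial Clique Hypothesis. This proves Part~2.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fast}]
If $w=1$, the two parts of Lemma~\ref{lem:blocks} give $c_\F(\gamma)\ge\alpha_2b$ and $c_\F(\gamma)\ge\alpha_3b'$. If $h=2$ and $w>1$, then $p=1$ and $t>1$. So $\F$ is $0$-valid, and the two parts of Lemma~\ref{lem:single} give the same bounds.
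\end{proof}

\end{document}
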